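# Majority-vote on scale-free networks: a disordered phase for every degree exponent above two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the majority-vote model on undirected Barabási-Albert networks indicate a critical noise $q_c<1/2$ that does not drift with the system size. We prove that the disordered phase exists in the infinite-size limit on these quenched networks, for every connectivity $z$. The proof also covers preferential attachment with any degree exponent $\gamma_d>2$ and the configuration model with any finite mean degree. It disproves the mean-field prediction $q_c=1/2$ for $2<\gamma_d\le5/2$. The reason is that a hub of degree $k$ spreads its own local field over a range of order $k$, so that one neighbour decides its vote with probability $O(1/k)$ instead of order $1/\sqrt k$. For minimum degree at least 5 there is also an ordered phase, so $0<q_c<1/2$.

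## Introduction

The majority-vote model was studied by de Oliveira [1] on the square lattice and by Pereira and Moreira [2] on random graphs. On Barabási-Albert networks the Ising model has a critical temperature that grows like $\ln N$ [3], so it has no disordered phase as $N\to\infty$. Lima [4] simulated the majority-vote model on these networks, up to $N=16000$. He found instead a size-independent critical noise, and he estimated critical exponents.

Chen et al. [5] then obtained from heterogeneous mean-field theory

$$q_c=\frac12-\frac12\sqrt{\frac\pi2}\,\frac{\langle k\rangle}{\langle k^{3/2}\rangle}.\tag{1}$$

They concluded that $q_c=1/2$ for $P(k)\sim k^{-\gamma_d}$ with $\gamma_d\le5/2$. The borderline $5/2$ was taken up in work on flocking [6] and on finite-size scaling [7]. Huang, Chen and Shen [8] proposed a quenched mean-field theory, in which $q_c$ is fixed by an eigenvalue. The rigorous results on trees and nonamenable graphs that I know of, by Bramson and Gray [9], Ding and Huang [10] and De Gaspari [11], concern order at low noise. At high noise, the usual contraction argument needs bounded degrees.

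Here we prove that the disordered phase exists with no assumption on the degree moments beyond a finite mean. Two ideas are borrowed. The branches at a vertex are independent once its trajectory is imposed, as in the dynamic cavity method [12]. Rare dense regions are controlled by a product recursion, modelled on that of Bhamidi, Nam, Nguyen and Sly [13] for the contact process. The role of self-feedback at hubs was discussed for the Ising model in [14]. The new ingredients are the $1/k$ bound for hubs and a recursion that can use it.

## Model and Method

Put $\lambda=1-2q$. The spin $\sigma_i=\pm1$ flips at rate

$$w_i=\tfrac12\Big[1-\lambda\,\sigma_i\,{\rm sgn}\Big(\sum_{j\sim i}\sigma_j\Big)\Big],\qquad {\rm sgn}\,0=0 .$$

Equivalently, each site has a Poisson clock of rate 1, and each ring carries a fair coin $\zeta=\pm1$. With probability $1-\lambda$ the ring is a *toss*, and the spin becomes $\zeta$. With probability $\lambda$ it is a *vote*, and the spin becomes ${\rm sgn}(\sum_{j\sim i}\sigma_j+\zeta/2)$. Copies run with the same rings preserve the order of configurations.

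We write $m=\sum_i\sigma_i/N$. The symbols $P$ and $E$ refer to the dynamics, and $[\cdot]_{av}$ is the average over networks.

**Networks.** In both families below, the ball of any fixed radius around a uniformly chosen site converges in law to the ball of a random rooted tree $T$.

*Configuration model.* The empirical degree law converges to $P(k)$, and its mean converges to $\langle k\rangle\in(0,\infty)$. The root of $T$ has offspring law $P(k)$. All other vertices have, independently, offspring law $\rho(k)=(k+1)P(k+1)/\langle k\rangle$ [15].

*Preferential attachment.* Each new site sends $z\ge1$ edges to earlier sites, chosen with probability proportional to degree plus $\delta$, where $\delta>-z$. Then $\gamma_d=3+\delta/z$, and $\delta=0$ is the Barabási-Albert network. The limit is the Pólya point tree [16,17]. With $\theta=(z+\delta)/(2z+\delta)$, it is built as follows.

- Each vertex has a birth time $\alpha\in(0,1]$, uniform for the root.
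- A vertex has $z-1$ older children if it is younger than its parent, and $z$ otherwise. Their birth times are $\alpha U^{1/\theta}$, with independent uniform variables $U$.
- It has a Poisson number of younger children, with mean $W(\alpha^{\theta-1}-1)$. Here $W$ is a Gamma variable of shape $z+\delta+1$ if the vertex is older than its parent, and $z+\delta$ otherwise. Their birth times are independent, with density proportional to $s^{-\theta}$ on $[\alpha,1]$.

For the disordered phase we use only the following property.

**(T)** There are an integer $b$, a probability law $\rho$ on the nonnegative integers, and a family $\mathcal T$ of laws of rooted trees, such that the law of $T$ is a mixture of members of $\mathcal T$. Under each member, the root has a fixed number of children. Their subtrees are independent, and their laws are again mixtures of members of $\mathcal T$. For all but at most $b$ of these children, called *ordinary*, the number of offspring is stochastically dominated by $\rho$.

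The configuration model satisfies (T) with $b=0$. For preferential attachment, condition on the birth time of a vertex, on whether it is older than its parent, and on its number of children. A younger child is born before $s$ with probability at most $s^{1-\theta}$. So (T) holds with $b=z$ and $\rho$ the law of $z+{\rm Poisson}(W/U)$, where $W$ has shape $z+\delta$.

**Constants.** Let $\pi_d=E\,{\rm sgn}(1+\zeta_1+\dots+\zeta_d)=2^{-d}\binom d{\lfloor d/2\rfloor}$. Put $f(d)=\pi_d/2$ for $d\le K$ and $f(d)=-1$ for $d>K$. This function is nonincreasing. Fix $K$ so large that

$$2\kappa:=\sum_d\rho(d)f(d)>0 .$$

Let $d_u$ be the number of children of $u$ in $T$. A vertex with $k\ge1$ children $u$ is *regular* if $\sum_uf(d_u)\ge\kappa k$.

Put $L=2\ln(1/\lambda)$. Until the proof of Theorem 2, $\lambda>0$ is small in terms of $\rho$ and $b$; in particular $\lambda L\le1/20$. Constants $C$ depend only on $\rho$ and $b$.

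**Finite trees.** Fix a depth $R$. A *forced* vertex has its descendants deleted and the outcomes of its votes prescribed, but it keeps its tosses. We force the vertices at depth $R$ that have more than $K$ children, and the children of the other vertices at depth $R$. In the resulting finite tree, $T_v$ is the subtree at $v$ and $o$ is the root.

We run two copies of the dynamics on $T_v$ with the same rings, and call their joint state $\xi$. A vertex *disagrees* if its two spins differ. Both copies receive the same value $y(t)\in\{-1,0,1\}$ in place of the spin of the parent of $v$. A *drive* is any such piecewise constant process that is predictable in a filtration for which the rings are Poisson. For the root we take $y=0$. The generator of the pair at a given $y$ is $\mathcal L_v^y$.

## Results and Discussion

**Theorem 1.** *Suppose the local limit of the networks satisfies (T). There is $q^*<1/2$ such that, for each $q\in(q^*,1/2)$ and all $t>0$,*

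$$\limsup_{N\to\infty}\Big[\max_{\sigma(0)}E\,m(t)^2\Big]_{av}\le\frac{C(q)}t ,$$

*with $C(q)<\infty$. In particular, the stationary magnetisation $[E|m|]_{av}$ tends to zero. This applies to Barabási-Albert networks for all $z\ge1$, to preferential attachment for all $\gamma_d>2$, and to the configuration model with finite mean degree.*

**Theorem 2.** *There is an absolute constant $q_0>0$ with the following property. Take preferential attachment with $z\ge5$, or the configuration model with minimum degree at least 5, and start with all spins $+1$. If $q\le q_0$, then $\liminf_N[E\,m(t)]_{av}\ge1/2$ for every $t$.*

Define $q_c$ as the supremum of those $q$ for which the magnetisation, started from all spins $+1$, stays positive when first $N\to\infty$ and then $t\to\infty$. For the networks of Theorem 2 we obtain $0<q_0\le q_c\le q^*<1/2$.

### The field of a hub

Let $v$ be a regular vertex of depth less than $R$, with $k$ children. Under a reference law $P^*$, the spin $x(t)$ of $v$ flips at the constant rate $(1+\lambda)/2$, independently of all rings below $v$. Each subtree $T_u$ is driven by $x$, from an arbitrary configuration and with arbitrary deterministic forcing. Given $x$, the subtrees are independent. Put $\mu_u(x)=E^*[\sigma_u(L)\mid x]$ and $\mu=\sum_u\mu_u$.

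**Lemma 1.** *For all $r>0$, we have $P^*(|\mu|\le r)\le10r/(\kappa\lambda k)$.*

*Proof.* Let $V_u(s)$ be the mean outcome, given $x$, of a vote of $u$ at time $s$. Then

$$\mu_u=e^{-L}\sigma_u(0)+\lambda\int_0^Le^{-(L-s)}V_u(s)\,ds .\tag{2}$$

Suppose $d_u\le K$. Outside an event of probability at most $K(\lambda+e^{-s})$, every child of $u$ has rung before $s$ and its last ring was a toss. The spins of these children are then independent fair coins. Hence $|V_u(s)-\pi_{d_u}x(s)|\le2K(\lambda+e^{-s})$.

Assume first that $x=+1$ on $[L-2,L]$. Then $\int_0^Le^{-(L-s)}x(s)\,ds\ge1-2e^{-2}>1/2$. Use $V_u\ge-1$ when $d_u>K$, and $e^{-L}=\lambda^2$. We get

$$\mu\ge\lambda\sum_uf(d_u)-\lambda k\,(2K\lambda+2KL\lambda^2+\lambda)\ge\kappa\lambda k/2 .$$

The case $x=-1$ is symmetric. So trajectories with no flip in $[L-2,L]$ contribute at most $2r/(\kappa\lambda k)$ to the probability.

Next compare two trajectories $x\ge x'$, using the same rings. Every $V_u(s)$ is at least as large for $x$ as for $x'$. Suppose $d_u\le K$, $s\ge L-2$ and $x(s)\ne x'(s)$. The children of $u$ are fair coins, the same for both trajectories, with probability at least $1/2$. So the difference in $V_u(s)$ is at least $\pi_{d_u}$. Regularity gives $\sum_{d_u\le K}\pi_{d_u}\ge2\kappa k$, and therefore

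$$\mu(x)-\mu(x')\ge2e^{-2}\kappa\lambda k\,\big|\{s\in[L-2,L]:x(s)\ne x'(s)\}\big| .\tag{3}$$

Condition on the flips before $L-2$ and on there being $n\ge1$ flips in $[L-2,L]$. These $n$ times are independent and uniform. Fix all but one of them. On each of the $n$ intervals that the fixed times cut out, $\mu$ is monotone in the remaining time, with slope bounded below by (3). So $|\mu|\le r$ has conditional probability at most $ne^2r/(2\kappa\lambda k)$. The mean of $n$ is at most 2, and $e^2+2<10$. ∎

We need a version that tolerates a change in the laws of the subtrees.

**Lemma 2.** *There is a constant $A$ with the following property. Given $x$, let $X_u=\pm1$ be independent, with means within $2\Delta_u$ of $\mu_u(x)$. The numbers $\Delta_u\ge0$ do not depend on $x$; put $\Delta=\sum_u\Delta_u$. Then, for each child $u$,*

$$\lambda\,P^*\Big(\Big|\sum_{u'\ne u}X_{u'}\Big|\le2\Big)\le\frac{A(1+\lambda\Delta)}{8k}.$$

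*Proof.* If $A\ge128$, the bound is trivial unless $k\ge1/\lambda$ and $\Delta\le k/16$. Assume both. At most $k/4$ children have $\Delta_u>1/4$. By (2), the other variables have means at most $2\lambda+1/2\le2/3$ in absolute value.

Split the sum into two groups, each containing at least $k/4$ of these variables. By the Kolmogorov–Rogozin inequality, each group sum takes any given value with probability at most $C/\sqrt k$.

The mean of the whole sum is at least $|\mu|-1-2\Delta$ in absolute value. If the sum lies in $[-2,2]$, one group deviates from its mean by at least $(|\mu|-3-2\Delta)/2$. Apply Hoeffding's inequality to that group and the previous bound to the other. Given $x$, the probability is then at most

$$\frac C{\sqrt k}\exp\Big(-\frac{(|\mu|-3-2\Delta)_+^2}{8k}\Big).$$

If $k\le\lambda^{-2}$, this is at most $C/(\lambda k)$. If $k>\lambda^{-2}$, average over $x$ using Lemma 1. The result is at most $C(\sqrt k+\Delta)/(\lambda k^{3/2})\le C(1+\lambda\Delta)/(\lambda k)$. ∎

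### Loss of memory

We define numbers $a_v,S_v,D_v$ from the leaves upward. A forced vertex has $S_v=3$ and $D_v=L+4$. For any other vertex, with $k$ children $u$, put

$$S_v=3\prod_u(1+a_vS_u),\qquad D_v=9a_v\sum_uD_u\prod_{u'\ne u}(1+a_vS_{u'}).\tag{4}$$

We take $a_v=8\lambda$ unless $v$ is regular and has depth less than $R$. In that case, put $\Delta(a)=\sum_u\min(1,aS_u)$ and

$$a^{(j)}=\min(8\lambda,\,2^jA/k),\qquad j\ge1 .$$

Then $a_v$ is the first $a=a^{(j)}$ which equals $8\lambda$ or satisfies $a\ge A(1+\lambda\Delta(a))/k$.

For now, let all forced votes have one constant value, the same in both copies. Define

$$h_v(\xi)=\sup_yP(v\text{ disagrees at time }L\mid\xi_0=\xi),$$

where the supremum is over deterministic drives.

**Lemma 3.** *For every $v$ there is a function $G_v$ of the pair state on $T_v$ such that $0\le G_v\le S_v$, $G_v=0$ when $v$ disagrees, and $\mathcal L^y_vG_v\ge h_v$ for all $y$. Consequently, for every initial state and every drive,*

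$$E\int_0^\infty h_v(\xi_t)\,dt\le S_v .\tag{5}$$

*Proof.* Inequality (5) follows from the other statements by Dynkin's formula. If $v$ has no children, it cannot start to disagree, and $G_v=3\cdot1\{v\text{ agrees}\}$ works.

Otherwise, assume the lemma for the children and write $a=a_v$. Put

$$F_u=1+aG_u,\qquad F=\prod_uF_u,\qquad\Pi=\prod_u(1+aS_u).$$

Then $1\le F\le\Pi$. When the subtrees are driven by a common spin $x$, the drift of $F$ satisfies

$$\Gamma:=F\sum_u\frac{\mathcal L^x_uF_u}{F_u}\ \ge\ aF\sum_u\frac{h_u}{F_u}\ \ge\ a\sum_uh_u .\tag{6}$$

*(i) The tied pair.* Start with $v$ agreeing, fix a drive, and let $\tau$ be the first time that $v$ disagrees. Let $x(t)$ be the spin of $v$ in the first copy. In the *tied pair*, both copies of every $T_u$ are driven by $x$ at all times. It coincides with the true pair until $\tau$, and in steps (i)–(iv) $\xi_t$ denotes its state.

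Order the children. Let $B_u$ be the set of states in which $u$ disagrees and

$$\Big|\sum_{u'<u}\sigma_{u'}+\sum_{u'>u}\sigma'_{u'}\Big|\le2 ,$$

where $\sigma,\sigma'$ are the two copies. Put $B=\bigcup_uB_u$. Changing one copy into the other, one child at a time, shows that a vote of $v$ can have different outcomes only in $B$. So $\tau$ has intensity at most $\lambda1_B$.

The flip rate $r_s$ of $x$ lies between $(1-\lambda)/2$ and $r^*=(1+\lambda)/2$. On an interval of length at most $L$, change this rate to $r^*$. The density of this change is $\prod_{\rm flips}(r^*/r_s)\exp(-\int(r^*-r_s)\,ds)\ge e^{-\lambda L}$. Under the new law, the flips of $x$ and the rings below $v$ are independent Poisson processes. Thus, for any nonnegative functional $\Psi$ of the tied pair on $[t,t+L]$,

$$E[\Psi\mid\mathcal F_t]\le e^{\lambda L}E^*_{\xi_t}[\Psi],\tag{7}$$

where $\mathcal F_t$ is the history up to time $t$.

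*(ii) One window.* Define

$$\Lambda_{u,s}=\frac{F_u(\xi_s)}{F_u(\xi_0)}\exp\Big(-\int_0^s\frac{\mathcal L^x_uF_u}{F_u}\,dt\Big),\qquad\Lambda_s=\prod_u\Lambda_{u,s}.$$

For imposed $x$, the $\Lambda_{u,s}$ are independent martingales of mean one. For the tied pair, $\Lambda_s$ is a martingale too, and $F(\xi_s)\ge F(\xi_0)\Lambda_s$. We claim that

$$\lambda P^*_\xi(\xi_L\in B_u)\le\frac a8\,h_u(\xi),\qquad\lambda E^*_\xi[\Lambda_L;\ \xi_L\in B_u]\le\frac a8\,\frac{h_u(\xi)}{F_u(\xi)} .\tag{8}$$

Reweighting $P^*$ by $\Lambda_L$ preserves the law of $x$ and the independence of the subtrees given $x$. Since $F_u=1$ when $u$ disagrees, the reweighted probability that $u$ disagrees at time $L$ is at most $h_u(\xi)/F_u(\xi)$, for every $x$. This proves the second inequality when $a=8\lambda$.

In the other case, note that $\Lambda_{u',L}\le1+aS_{u'}$. So the law of each subtree changes by at most $\min(1,aS_{u'})$ in total variation. Lemma 2 with $\Delta=\Delta(a)$, and the choice of $a$, then supply the factor $a/8$. The first inequality is proved in the same way, without reweighting.

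*(iii) The integral of $h_v$.* If $\tau=s\le L$, then $v$ can disagree at time $L$ only if it does not ring again or its last ring is a vote. This has probability at most $\varphi(s)=e^{-(L-s)}+\lambda$. By (7), for states in which $v$ agrees,

$$h_v(\xi)\le e^{\lambda L}\int_0^L\varphi(s)\,\lambda P^*_\xi(\xi_s\in B)\,ds .$$

Insert $\xi=\xi_t$. If $t+s<L$, bound the probability by 1. Otherwise condition at time $t'=t+s-L\le t$. By (7), the Markov property of $P^*$, and (8),

$$\lambda E\big[P^*_{\xi_t}(\xi_s\in B);\ \tau>t\big]\le e^{\lambda L}\,\frac a8\sum_uE[h_u(\xi_{t'});\ \tau>t'] .$$

Integrate over $t$ and $s$, using $\int_0^L\varphi\le1+\lambda L$ and $\lambda L\le1/20$. This gives

$$E\int_0^\tau h_v\,dt\le0.06+0.15\,a\sum_uE\int_0^\tau h_u\,dt .\tag{9}$$

The term $0.06$ comes only from $t+s<L$.

*(iv) The probability of never disagreeing.* Write $F_t=F(\xi_t)$. Fix a finite time $t_1$ and put $I=E\int_0^{t_1\wedge\tau}\Gamma_t\,dt$. Since $F$ does not jump at $\tau$,

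$$E[F_{t_1};\ \tau>t_1]\ge F_0+I-\lambda\int_0^{t_1}E[F_t;\ \xi_t\in B,\ \tau>t]\,dt .\tag{10}$$

The times $t\le L$ contribute at most $\lambda L(F_0+I)$ to the subtracted term.

For $t>L$, put $t'=t-L$ and restart the martingale $\Lambda$ at $t'$. On $\{\tau>t'\}$,

$$F_t\,1\{\xi_t\in B,\ \tau>t\}\le F_{t'}\Lambda_t\,1\{\xi_t\in B\}+\big(F_{t\wedge\tau}-F_{t'}\Lambda_{t\wedge\tau}\big),$$

because the bracket is nonnegative. By (6)–(8), $\lambda$ times the first term has conditional mean at most $e^{\lambda L}\Gamma_{t'}/8$. The bracket has the same conditional mean as $\int_{t'}^{t\wedge\tau}\Gamma_s\,ds$.

The subtracted term in (10) is therefore at most

$$\lambda LF_0+\big(e^{\lambda L}/8+2\lambda L\big)I\le F_0/20+I/4 .$$

Use $1\le F\le\Pi$ and let $t_1\to\infty$. We obtain

$$\Pi\,P(\tau=\infty)\ge0.95+0.75\,E\int_0^\tau\Gamma_t\,dt .\tag{11}$$

*(v) Construction of $G_v$.* Put $G_v=0$ if $v$ disagrees. Otherwise put

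$$G_v(\xi)=\inf_{\rm drives}\Big\{S_vP(\tau=\infty)-E\int_0^\tau h_v\,dt\Big\}.$$

Since $S_v=3\Pi$, inequalities (6), (9) and (11) give $2\le G_v(\xi)\le S_v$ when $v$ agrees.

From such a state, use a constant $y$ until the first ring in $T_v$, and a nearly optimal drive afterwards. With $n=|T_v|$, this gives $G_v(\xi)\le-h_v(\xi)/n+E\,G_v(\text{state after the ring})$. That is the inequality $\mathcal L^y_vG_v\ge h_v$.

If $v$ disagrees, a toss of $v$ raises $G_v$ by at least 2, and no transition lowers it. Hence $\mathcal L_v^yG_v\ge2(1-\lambda)\ge1\ge h_v$. ∎

### Influence of the boundary

Let $m^+$ be the stationary mean of $\sigma_o$ when all forced votes are $+1$.

**Lemma 4.** $m^+\le D_o$.

*Proof.* Start two copies from the same configuration. Forced votes are $+1$ until time $L+1$ in the first copy, and until time $L$ in the second. Afterwards they are $-1$. Define $h_v(t,\xi)$ as before, for the interval $[t,t+L]$. It equals $h_v(\xi)$ when $t\ge L+1$.

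We show by induction that, for every common initial configuration and every drive,

$$E\int_0^\infty h_v(t,\xi_t)\,dt\le D_v,\qquad P(v\text{ ever disagrees})\le D_v/S_v .\tag{12}$$

For forced vertices this follows from $h_v\le1$ and (5).

For another vertex use the tied pair, in which $x$ is a drive for every child. Lemma 2 allows arbitrary forcing, so (7) and the first inequality of (8) remain valid. No disagreement is possible before time $L$. Hence (9) holds without the term $0.06$.

Consider the event that $\tau<\infty$ and the state just before $\tau$ lies in $B_u$. It requires $u$ to disagree, so its probability is at most $D_u/S_u$. By (7) and (8), its probability is also at most

$$\lambda\int_L^\infty P(\xi_t\in B_u)\,dt\le aD_u .$$

The smaller of the two bounds is at most $2aD_u/(1+aS_u)$. Put $\tilde D=a\sum_uD_u\prod_{u'\ne u}(1+aS_{u'})$. Then $P(\tau<\infty)\le2\tilde D/\Pi$, and so $S_vP(\tau<\infty)\le6\tilde D$.

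Since $\tau\ge L$, inequality (5) bounds the conditional mean of $\int_\tau^\infty h_v\,dt$ for the true pair by $1+S_v\le4\Pi$. Therefore

$$E\int_0^\infty h_v\,dt\le0.15\,\tilde D+8\tilde D\le D_v ,$$

which proves (12).

Now draw the initial configuration from the stationary law with forcing $+1$. Let $\psi(t)$ be the mean of $\sigma_o$ a time $t$ after the forcing is reversed. Then $\psi(t)=m^+$ for $t\le0$, and $\psi(t)\to-m^+$ as $t\to\infty$. At time $L+1+t$ the two copies have means $\psi(t)$ and $\psi(t+1)$. Hence

$$2m^+=\int_{-1}^\infty\big(\psi(t)-\psi(t+1)\big)\,dt\le2\int_L^\infty P(o\text{ disagrees at time }s)\,ds\le2D_o .\qquad∎$$

### Average over the network

**Lemma 5.** *For small $\lambda$, we have $[S_o]_{av}\le C$ and $[D_o]_{av}\le C(L+4)2^{-R}$.*

*Proof.* We use induction on the height $n=R-\text{depth}$. Constants $S^*\ge4$ and $\omega\in(0,1)$ will be chosen below. Put $X_n=\omega^{-1}(L+4)2^{-n}$. The induction hypothesis has two parts.

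- Under every law in $\mathcal T$, a vertex at height $n$ has $[S]_{av}\le S^*$ and $[D]_{av}\le X_n$.
- An ordinary child at height $n$ has $[S]_{av}\le4$ and $[D]_{av}\le\omega X_n$.

At height 0, (4) gives $S\le4$ and $D\le L+4$ deterministically, because unforced vertices there have at most $K$ children.

Let $v$ have $k$ children at height $n$. Take $\lambda$ so small that $(1+40\lambda S^*)^b\le2$. We split the averages of $S_v$ and $D_v$ into three cases, using the independence of the subtrees in each.

*Case 1: $v$ is regular and $j=1$ is selected.* Then $a_v=a^{(1)}=\min(8\lambda,2A/k)$. The contribution to $[S_v]_{av}$ is at most $6e^{8A}$. The contribution to $[D_v]_{av}$ is at most $18e^{8A}(2A\omega+8\lambda b)X_n$.

*Case 2: $v$ is regular and $j\ge2$ is selected.* Since $a^{(j-1)}$ was rejected, $\lambda\Delta(a^{(j)})>2^{j-1}-1\ge2^{j-2}$. The indicator of this event is at most

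$$e^{-2^{j-2}/\lambda}\prod_ue^{\min(1,\,a^{(j)}S_u)} .$$

Use $e^{\min(1,r)}(1+r)\le1+5r$ for $r\ge0$. With $\epsilon_j=\exp(20\cdot2^jA-2^{j-2}/\lambda)$, the two contributions are at most

$$6\epsilon_j\qquad\text{and}\qquad18e\,\epsilon_j\,(2^jA\omega+8\lambda b)X_n .$$

For small $\lambda$, we have $\sum_{j\ge2}2^j\epsilon_j\le1$.

*Case 3: $v$ is not regular.* Then $a_v=8\lambda$. For $k\ge1$, the indicator of this event is at most $\prod_ue^{\kappa(\kappa-f(d_u))}$, and each factor is at most $e$.

For an ordinary child, $[f(d_u)]_{av}\ge2\kappa$, because $f$ is nonincreasing. Hoeffding's lemma then gives

$$\big[e^{\kappa(\kappa-f(d_u))}(1+8\lambda S_u)\big]_{av}\le e^{-\kappa^2/2}+32e\lambda\le e^{-\kappa^2/4}.$$

For each other child this average is at most 3. The two contributions are therefore at most $Ce^{-\kappa^2k/4}$ and $Ce^{-\kappa^2k/4}\lambda(k\omega+b)X_n$.

Adding the cases, we find for every $k$

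$$[S_v]_{av}\le C_1,\qquad[D_v]_{av}\le C_1(\omega+\lambda)X_n .$$

The constant $C_1\ge4$ depends only on $A,\kappa,b$. Choose $S^*=C_1$ and $\omega=1/(4C_1)$, and require $\lambda\le\omega$. The first part of the hypothesis follows at height $n+1$.

If $k\le\lambda^{-1/2}$, the bound $a_v\le8\lambda$ gives more:

$$[S_v]_{av}\le3e^{8\sqrt\lambda S^*},\qquad[D_v]_{av}\le72\sqrt\lambda\,e^{8\sqrt\lambda S^*}X_n .$$

An ordinary child has more than $\lambda^{-1/2}$ children with probability at most $\varepsilon=\sum_{k>\lambda^{-1/2}}\rho(k)$, which tends to zero with $\lambda$. For small $\lambda$ its averages thus satisfy

$$[S]_{av}\le3e^{8\sqrt\lambda S^*}+\varepsilon S^*\le4,\qquad[D]_{av}\le(144\sqrt\lambda+\varepsilon/2)X_n\le\omega X_{n+1}.$$

This is the second part. All the conditions on $\lambda$ are independent of $n$ and $R$. ∎

### Proof of Theorem 1

On the finite tree, let $g(t)$ be the mean of $\sigma_o(t)$ when all initial spins and all forced votes are $+1$. By monotonicity, $g$ decreases to $m^+$. Couple this process with the stationary one. By (5),

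$$\int_0^\infty(g(t)-m^+)\,dt\le2\int_0^\infty P(o\text{ disagrees at time }t)\,dt\le2(L+S_o).$$

Together with Lemma 4, this gives

$$g(t)\le D_o+2(L+S_o)/t .\tag{13}$$

Choose two independent uniform sites $i,j$ of the network. By local convergence, their balls of radius $R+1$ are trees of tight size. With probability tending to one, these balls are therefore disjoint trees.

In each ball, run the truncated systems $\sigma^\pm$ with the rings of the network, taking all initial spins and forced votes equal to $\pm1$. For every initial configuration of the network, $\sigma_i^-\le\sigma_i\le\sigma_i^+$, and likewise at $j$. By symmetry, $P(\sigma_i^+(t)\ne\sigma_i^-(t))=g_i(t)$. The spins $\sigma_i^+$ and $\sigma_j^+$ are independent. Hence

$$E\,\sigma_i(t)\sigma_j(t)\le g_ig_j+2g_i+2g_j\le3(g_i+g_j).$$

The quantity $g_i$ is a bounded function of the ball. Averaging and using (13) and Lemma 5, we obtain

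$$\limsup_N\Big[\max_{\sigma(0)}E\,m(t)^2\Big]_{av}\le C(L+4)2^{-R}+C(L+1)/t .$$

Now let $R\to\infty$. The stationary value of $E\,m^2$ is at most $\max_{\sigma(0)}E\,m(t)^2$ for every $t$, so it tends to zero. ∎

### Proof of Theorem 2

This part adapts the standard comparison with a directed tree; for regular trees see [9,10].

Fix an absolute constant $\eta\in(0,1/8)$ such that

$$P\big({\rm Bin}(k-1,2\eta)\ge k/2-1\big)\le\eta/4\quad(k\ge5),\qquad2^k\eta^{k/4}\le\eta/4\quad(k\ge24).$$

This is possible because both left sides are $O(\eta^2)$, uniformly in $k$. Put $q_0=\eta/4$.

Hold at $-1$ all sites of degree greater than some $J$. This can only lower the spins. Information now travels a distance $R$ in time $t$ with probability at most $(Jt)^R/R!$. We may therefore work on $T$, with spins $+1$ imposed at a large depth.

Lower the spins further by counting the parent as $-1$ in every vote. The children of a vertex then evolve independently of one another and of its clock. We show, by induction from the imposed spins upward, that a vertex is $-1$ at any given time with averaged probability at most $\eta$. In each case, tosses contribute at most $q$.

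In the configuration model, choose $J$ so that a vertex is held with probability at most $\eta/4$. At a vertex of degree $k$, a negative vote needs at least $k/2-1$ negative spins among $k-1$ children. The total probability is at most $q+\eta/4+\eta/4\le\eta$.

For preferential attachment, make three choices in order.

1. Choose $\alpha_1$ so that a vertex born before $\alpha_1$ has degree below $4(z+1)$ with probability at most $\eta/4$.
2. Choose $\alpha_0\le1/8$ with $(\alpha_0/\alpha_1)^\theta\le\eta$.
3. Choose $J$ so that a vertex born after $\alpha_0$ has degree above $J$ with probability at most $\eta/4$.

On the tree, also hold at $-1$ the vertices born before $\alpha_0$. We prove the bound conditionally on any birth time $\alpha\ge\alpha_0$ and on whether the vertex is older than its parent.

If $\alpha\ge\alpha_1$, every child is negative with probability at most $2\eta$, and the previous estimate applies. If $\alpha<\alpha_1$ and the degree is $k\ge4(z+1)$, a negative vote needs at least $k/4$ negative younger children. This has probability at most $2^k\eta^{k/4}\le\eta/4$. The total is at most $q+3\eta/4\le\eta$.

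In both families the root is thus negative with probability at most $\eta+1/8\le1/4$. ∎

### Comparison with earlier work

Equation (1) treats the neighbours of a site as independent. Its field then has width $\sqrt k$, and a given neighbour decides its vote with probability of order $1/\sqrt k$. On a quenched network, all neighbours of a hub respond to the same noisy history of that hub. Lemma 1 shows that this spreads the field over a width of order $\lambda k$. The summed influence of the neighbours then stays bounded as $k$ grows, and the divergence of $\langle k^{3/2}\rangle$ does not remove the disordered phase.

The quenched mean-field formula [8] is $q_c=\frac12(1-1/\Lambda_{\max})$. Here $\Lambda_{\max}$ is the largest eigenvalue of the adjacency matrix with row $i$ multiplied by a factor of order $k_i^{-1/2}$. Restricting this matrix to a hub of degree $k$, with a fixed fraction of its neighbours of bounded degree, gives $\Lambda_{\max}\ge ck^{1/4}$. The formula therefore predicts $q_c\to1/2$ even on Barabási-Albert networks, and Theorem 1 excludes this as well.

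| Network, $N\to\infty$ | Heterogeneous mean field [5] | Quenched mean field [8] | Theorem 1 |
|---|---|---|---|
| Barabási-Albert | $q_c<1/2$ | $q_c=1/2$ | $q_c<1/2$ |
| Configuration model, $\gamma_d>5/2$ | $q_c<1/2$ | $q_c=1/2$ | $q_c<1/2$ |
| Configuration model, $2<\gamma_d\le5/2$ | $q_c=1/2$ | $q_c=1/2$ | $q_c<1/2$ |

The width $\lambda k$ exceeds $\sqrt k$ only for $k\gg\lambda^{-2}$. This may explain why mean-field theory fits simulations of moderate size, although that explanation is not proved here.

## Conclusion

The majority-vote model keeps a disordered phase on infinite Barabási-Albert networks for every $z$. This proves the difference from the Ising model that Lima observed numerically. The same holds for every degree exponent above 2, so the mean-field borderline $5/2$ does not decide whether the disordered phase exists on quenched networks. For minimum degree at least 5, both phases exist and $0<q_c<1/2$.

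The constants $q_0$ and $q^*$ are not sharp. The proof does not determine the value of $q_c$, the uniqueness of the transition, or the critical exponents. The mean-field exponents for scale-free networks rest on the same $\sqrt k$ response of hubs, so they too should be re-examined.

## References

[1] M. J. de Oliveira, J. Stat. Phys. 66, 273 (1992).

[2] L. F. C. Pereira and F. G. B. Moreira, Phys. Rev. E 71, 016123 (2005).

[3] A. Aleksiejuk, J. A. Hołyst and D. Stauffer, Physica A 310, 260 (2002).

[4] F. W. S. Lima, *Majority-vote on undirected Barabási-Albert networks*, arXiv:cond-mat/0607582.

[5] H. Chen, C. Shen, G. He, H. Zhang and Z. Hou, Phys. Rev. E 91, 022816 (2015).

[6] M. C. Miguel, J. T. Parley and R. Pastor-Satorras, *Effects of heterogeneous social interactions on flocking dynamics*, arXiv:1801.03371.

[7] D. S. M. Alencar et al., *Droplet finite-size scaling of the majority vote model on quenched scale-free networks*, arXiv:2303.00454.

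[8] F. Huang, H. Chen and C. Shen, *Quenched mean-field theory for the majority-vote model on complex networks*, arXiv:1712.09733.

[9] M. Bramson and L. Gray, *The majority vote process and other consensus processes on trees* (2021).

[10] J. Ding and F. Huang, *Non-ergodicity for the noisy majority vote process on trees*, arXiv:2501.16202.

[11] D. De Gaspari, *Fredrickson Andersen model and noisy majority vote process on nonamenable graphs*, arXiv:2508.06935.

[12] Y. Kanoria and A. Montanari, *Majority dynamics on trees and the dynamic cavity method*, arXiv:0907.0449.

[13] S. Bhamidi, D. Nam, O. Nguyen and A. Sly, *Survival and extinction of epidemics on random graphs with general degrees*, arXiv:1902.03263.

[14] C. Merger et al., *Global hierarchy vs. local structure: spurious self-feedback in scale-free networks*, arXiv:2105.04437.

[15] R. van der Hofstad, *Random Graphs and Complex Networks*, Vol. 2, Chapter 4 (Cambridge University Press, 2024).

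[16] N. Berger, C. Borgs, J. T. Chayes and A. Saberi, Ann. Probab. 42, 1 (2014).

[17] A. Garavaglia, R. S. Hazra, R. van der Hofstad and R. Ray, *Universality of the local limit of preferential attachment models*, arXiv:2212.05551.
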